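# Matching moments, metric entropy and Jackson's theorem on high-dimensional convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of Jackson's theorem on the dimension and on the geometry of the domain is determined up to logarithmic factors. On every convex body in $\mathbb R^d$, with distances measured in the norm defined by the body, the worst error in approximating a $1$-Lipschitz function by polynomials of degree $n$ lies between $c\min(1,d/n)$ and $Cd\log(d+1)/n$. The rate of Newman and Shapiro for the Euclidean ball is therefore universal, apart from one logarithm.

For a symmetric convex body and an unrelated norm, the error is shown to equal $n^{-1}\max_{k\le n}ke_k$ up to powers of $\log(d+1)$, where $e_k$ are the entropy numbers of the body. This holds for every norm when $n\ge d$, and for every degree when the norm is Euclidean. Equivalently, the results give the largest Wasserstein distance between two distributions whose moments agree up to degree $n$.

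## 1. Introduction

Jackson's theorem is the standard against which polynomial approximation of nonsmooth functions is measured. It states that a Lipschitz function on an interval can be approximated by a polynomial of degree $n$ with error of order $1/n$. Its dual form says how accurately $n$ moments determine a probability distribution, and in this form it underlies the analysis of many estimation procedures. See, for example, Li et al. (2015) and Kong and Valiant (2017).

In several variables the order in $n$ is the same, but the constant depends on the domain and on the norm. When the dimension is large, this constant decides whether the theorem says anything at all. Newman and Shapiro (1964) showed that the error on the Euclidean ball is of order $\min(1,d/n)$. Yudin (1976) bounded the constant in the periodic problem by means of a Dirichlet eigenvalue, and Ganzburg (1981) proved Jackson theorems on general convex bodies with dimension-dependent constants.

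For a general body in its own norm, the best bound known to us is $Cd^{3/2}/n$, which follows from the result for the ball and John's theorem. As far as we know, the correct power of $d$ has remained open. So has the question of which geometric quantity governs the error when the domain and the norm are unrelated. This paper answers the first question, and answers the second for all degrees $n\ge d$ and, in the Euclidean norm, for all degrees.

Let $K\subset\mathbb R^d$ be a convex body and let $L$ be the unit ball of a norm $\|\cdot\|_L$. Write $\mathcal P_n$ for the polynomials of total degree at most $n$, and $\operatorname{Lip}(L)$ for the functions satisfying $|f(x)-f(y)|\le\|x-y\|_L$. The quantity of interest is
$$
J_n(K,L)=\sup_{f\in \operatorname{Lip}(L)}\ \inf_{P\in\mathcal P_n}\ \max_{x\in K}|f(x)-P(x)|,\qquad n\ge1. \tag{1}
$$
Throughout, $c$ and $C$ denote positive absolute constants, and "symmetric" means symmetric about the origin. The first result concerns the norm defined by $K$ itself.

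**Theorem 1.** *Let $K$ be any convex body in $\mathbb R^d$ and let $D=(K-K)/2$. Then for all $n\ge1$,*
$$
\frac{d}{4e(n+d)}\le J_n(K,D)\le C\,\frac{d\log(d+1)}{n}. \tag{2}
$$

For a general pair, let the entropy number $e_k(K,L)$ be the least $\varepsilon$ such that $2^{k-1}$ translates of $\varepsilon L$ cover $K$, and set
$$
\Lambda_n(K,L)=\frac1n\max_{1\le k\le n}k\,e_k(K,L).
$$

**Theorem 2.** *Let $K$ and $L$ be symmetric convex bodies in $\mathbb R^d$. Suppose that $n\ge d$ or that $L$ is an ellipsoid. Then*
$$
\frac{c}{\log(d+1)}\,\Lambda_n(K,L)\le J_n(K,L)\le C\log^5(d+1)\,\Lambda_n(K,L). \tag{3}
$$
*The lower bound holds without either assumption.*

For degrees below the dimension, the error can behave quite differently from $1/n$. Take $K$ to be the unit ball of $\ell_p^d$, $1\le p<2$, and $L$ the Euclidean ball. The entropy estimates of Schütt (1984) and Theorem 2 show that, up to powers of $\log(d+1)$, the error is $n^{1/2-1/p}$ for $n\le d$ and $d^{3/2-1/p}/n$ for $n\ge d$. A degree polylogarithmic in $d$ thus suffices for any fixed accuracy. No bound of the form $c(K)/n$ can show this.

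The lower bounds come from counting. If the domain contains more well-separated points than there are coefficients in a polynomial, then two distant distributions have the same moments. The work lies in showing that counting is nearly the only obstruction. We add to two such distributions a noise that is small in the norm of $L$, and whose density has essentially no frequencies that are large on $K$. Equality of moments forces the two mixtures to be close. We then show that suitable Gaussian noise exists unless $K$ has a section of large volume.

Section 2 develops the general upper bound, and Section 3 gives the lower bounds. Theorem 1 is proved in Section 4, where the logarithm is also removed for several classical bodies. The two cases of Theorem 2 occupy Sections 5 and 6. Section 7 discusses related work and what is left open. The technical lemmas are proved in Section 8.

## 2. General upper bound

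A Lipschitz function on a subset of $\mathbb R^d$ extends to the whole space with the same constant. Hence $J_n(K,L)$ is increasing in $K$. It is also unchanged when $K$ is translated or when the same invertible linear map is applied to $K$ and $L$, and $J_n(tK,L)=tJ_n(K,L)$ for $t>0$.

We write $|\cdot|$ for the Euclidean norm and $B$ for its unit ball. For a symmetric convex body $K$, the polar body $K^\circ$ is the unit ball of the norm $\|\xi\|_{K^\circ}=\max_{x\in K}\langle x,\xi\rangle$. The Wasserstein distance between two probability measures is
$$
W_L(\mu,\nu)=\sup_{f\in\operatorname{Lip}(L)}\int f\,d(\mu-\nu).
$$
The following duality is standard. For $f(x)=|x|$ on an interval, it gives the least favorable priors of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

**Lemma 1.** *The number $2J_n(K,L)$ is the supremum of $W_L(\mu,\nu)$ over all pairs of probability measures on $K$ whose moments agree up to degree $n$.*

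Let $\psi$ be a Schwartz function on $\mathbb R^d$ with $\|\psi\|_2=1$, and let $\hat\psi(\xi)=(2\pi)^{-d/2}\int e^{-i\langle y,\xi\rangle}\psi(y)\,dy$. We call random vectors $X$ and $\Xi$ with densities $|\psi|^2$ and $|\hat\psi|^2$ a *conjugate pair*. Only their marginal laws matter.

**Theorem 3.** *Suppose that $K\subset K_1+K_2$, where $K_1$ is a symmetric convex body and $K_2$ is compact. Let $(X,\Xi)$ be a conjugate pair such that*
$$
\mathbb E\|X\|_L\le a,\qquad \big(\mathbb E\|\Xi\|_{K_1^\circ}^4\big)^{1/4}\le b,\qquad
\sup_{z\in K_2}\big(\mathbb E|\langle z,\Xi\rangle|^{2n+2}\big)^{1/(2n+2)}\le b. \tag{4}
$$
*Then $J_n(K,L)\le Cab/n$.*

The dimension does not appear in this statement. Note that the supremum over $K_2$ is outside the expectation. This extra freedom is needed only in Section 6, and elsewhere we take $K_2=\{0\}$.

Let $g$ be a standard Gaussian vector in $\mathbb R^d$. For a $d\times d$ matrix $A$ put $\ell_L(A)=(\mathbb E\|Ag\|_L^2)^{1/2}$, and for symmetric $K$ define
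$$
\gamma(K,L)=\inf_{A\text{ invertible}}\ \ell_L(A)\,\ell_{K^\circ}(A^{-\top}).
$$
Taking $\psi(y)$ proportional to $\exp(-|A^{-1}y|^2/4)$ shows that $Ag$ and $A^{-\top}g/2$ form a conjugate pair. The $L_4$ and $L_2$ norms of a norm of a Gaussian vector are equivalent up to an absolute constant. We therefore have the following consequence.

**Corollary 1.** *If $K$ is symmetric, then $J_n(K,L)\le C\gamma(K,L)/n$ for all $n\ge1$.*

**Proof of Theorem 3.** For $s>0$ let $\psi_s(y)=s^{-d/2}\psi(y/s)$. Then $\rho_s=|\psi_s|^2$ is the density of $sX$, and $|\hat\psi_s|^2$ is the density of $\Xi/s$. Assume first that $n\ge5$. Let $\mu$ and $\nu$ be as in Lemma 1 and put $\sigma=\mu-\nu$. We claim that
$$
\|\sigma*\rho_s\|_1\le Cu^{-3/2}\qquad\text{whenever }u:=ns/b\ge1. \tag{5}
$$

Set $R=nu^{-1/4}=(b/s)u^{3/4}$, so that $R\ge b/s$. Define $\phi$ by $\hat\phi=\hat\psi_s\mathbf 1_{RK_1^\circ}$ and let $q=|\phi|^2$. By Plancherel's theorem and Markov's inequality,
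$$
\|\psi_s-\phi\|_2^2=\mathbb P\big(\|\Xi\|_{K_1^\circ}>sR\big)\le u^{-3}.
$$
The Cauchy–Schwarz inequality then gives
$$
\|\rho_s-q\|_1\le2u^{-3/2}. \tag{6}
$$

Fix $x\in K$ and write $x=x_1+z$ with $x_1\in K_1$ and $z\in K_2$. On the support of $\hat\phi$ we have $|\langle x,\xi\rangle|\le R+|\langle z,\xi\rangle|$. Let $\partial_x=\langle x,\nabla\rangle$. For $0\le j\le n+1$, condition (4) yields
$$
\|\partial_x^j\phi\|_2\le\Big(\mathbb E\big(R+|\langle z,\Xi\rangle|/s\big)^{2j}\Big)^{1/2}\le(R+b/s)^j\le(2R)^j.
$$
By the Leibniz rule and the Cauchy–Schwarz inequality, $\|\partial_x^{n+1}q\|_1\le(4R)^{n+1}$. Taylor's formula with integral remainder now shows that
$$
\int\Big|q(y-x)-\sum_{j=0}^n\frac{(-1)^j}{j!}\partial_x^jq(y)\Big|\,dy\le\frac{(4R)^{n+1}}{(n+1)!}\le\big(4eu^{-1/4}\big)^{n+1}.
$$
For fixed $y$ the sum is a polynomial in $x$ of degree at most $n$, so its integral against $\sigma$ is zero. Since $\sigma$ has total variation at most 2, this and (6) give
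$$
\|\sigma*\rho_s\|_1\le4u^{-3/2}+2\big(4eu^{-1/4}\big)^{n+1}.
$$
As $n+1\ge6$, this proves (5) for $u\ge(4e)^4$. For smaller $u$ the trivial bound 2 suffices.

We next pass from (5) to the Wasserstein distance. Let $s_j=2^jb/n$ and $T_jf(x)=\mathbb Ef(x+s_jX)$ for $j\ge0$. The operators $T_j$ commute and preserve $\operatorname{Lip}(L)$, and $\|f-T_jf\|_\infty\le as_j$ for $f\in\operatorname{Lip}(L)$. Given such an $f$, put $f_0=f$ and $f_{j+1}=T_jf_j$. Then $|\int(f_0-f_1)\,d\sigma|\le2ab/n$. For $j\ge1$,
$$
f_j-f_{j+1}=T_{j-1}(f_{j-1}-T_jf_{j-1}),
$$
and hence by (5),
$$
\Big|\int(f_j-f_{j+1})\,d\sigma\Big|\le as_j\,\|\sigma*\rho_{s_{j-1}}\|_1\le C2^{-j/2}\,\frac{ab}{n}. \tag{7}
$$

The gradients of the $f_j$ are bounded almost everywhere by a number $C_L$ depending only on $L$. Therefore
$$
|\nabla f_{j+1}(x)-\nabla f_{j+1}(0)|\le C_L\|\rho_1(\cdot-x/s_j)-\rho_1\|_1,
$$
which tends to zero uniformly on bounded sets. So the uniform distance on $K$ from $f_j$ to the affine functions tends to zero, and $\int f_j\,d\sigma\to0$. Summing (7) gives $|\int f\,d\sigma|\le Cab/n$, and Lemma 1 completes the proof for $n\ge5$.

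Finally let $n\le4$. For $x\in K$, condition (4) gives $\mathbb E\langle x,\Xi\rangle^2\le4b^2$. With $t=1/(8b)$ it follows that
$$
\|\rho_1(\cdot-tx)-\rho_1\|_1\le2\|\psi(\cdot-tx)-\psi\|_2\le4tb=1/2.
$$
The event $\|X\|_L\le4a$ has probability at least $3/4$, so the event $\|X+tx\|_L\le4a$ has probability at least $1/2$. The two events intersect, and thus $\|x\|_L\le64ab$. Approximating $f$ by the constant $f(0)$ gives $J_n(K,L)\le256ab/n$. $\square$

## 3. Lower bounds for approximating Lipschitz functions

### 3.1. Separated sets and volume numbers

We use a classical counting argument; see Lorentz (1960). Suppose that the points of a finite set $S\subset K$ are at mutual $L$-distance at least $\delta$, and that $|S|$ exceeds the dimension of the restriction of $\mathcal P_n$ to $S$. Then
$$
J_n(K,L)\ge\delta/2. \tag{8}
$$
Indeed, some signed measure $\sigma$ on $S$ of total variation 1 annihilates $\mathcal P_n$. The function $f(x)=(\delta/2)\operatorname{sign}\sigma(\{x\})$ is $1$-Lipschitz on $S$, and $\int(f-P)\,d\sigma=\delta/2$ for every $P\in\mathcal P_n$.

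For $1\le k\le d$ define
$$
v_k(K,L)=\sup_{\dim F=k}\left(\frac{\operatorname{vol}_k(K\cap F)}{\operatorname{vol}_k(L\cap F)}\right)^{1/k},
$$
where $F$ ranges over linear subspaces. A translate of $\varepsilon L$ meets $F$ in a subset of a translate of $2\varepsilon(L\cap F)$. Hence
$$
v_k(K,L)\le4e_k(K,L). \tag{9}
$$
When $K$ is symmetric, $v_1=e_1=\max_{x\in K}\|x\|_L$.

### 3.2. The lower bounds

**Theorem 4.** (i) *For every convex body $K$ and all $1\le k\le d$,*
$$
J_n(K,L)\ge\frac{k\,v_k(K,L)}{2e(n+k)}.
$$
(ii) *If $K$ is symmetric, then*
$$
J_n(K,L)\ge\frac{\Lambda_n(K,L)}{180\log_2(d+1)}.
$$

Part (ii) requires that an obstruction at low degree be carried to higher degrees. This is done by the next lemma, whose proof uses only part (i).

**Lemma 2.** *If $K$ is symmetric and $1\le m\le n$, then $mJ_m(K,L)\le30\,nJ_n(K,L)$.*

**Proof of Theorem 4.** Let $F$ have dimension $k$, and let $v^k$ be the ratio of the volumes of $K\cap F$ and $L\cap F$. Take $0<\delta<vk/(e(n+k))$. The balls of radius $\delta$ around a maximal $\delta$-separated set $S\subset K\cap F$ cover $K\cap F$. Thus
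$$
|S|\ge(v/\delta)^k>\Big(\frac{e(n+k)}{k}\Big)^k\ge\binom{n+k}{k}.
$$
The last number is the dimension of the restriction of $\mathcal P_n$ to $F$, so (8) proves (i). For symmetric $K$, the case $k=1$ gives
$$
e_1(K,L)\le11\,nJ_n(K,L). \tag{10}
$$

For (ii), fix $k\le n$, and put $\lambda=\log_2(d+1)$ and $m=\lfloor(k-1)/\lambda\rfloor$. If $m=0$, then $k\le2\lambda$, and (10) gives $ke_k\le22\lambda nJ_n$.

If $m\ge1$, then $m\le n$, $k\le3m\lambda$ and $\dim\mathcal P_m\le(d+1)^m\le2^{k-1}$. For $\delta<e_k$, a maximal $\delta$-separated subset of $K$ has more than $2^{k-1}$ points. Hence $J_m\ge e_k/2$ by (8). Lemma 2 now yields $ke_k\le6\lambda mJ_m\le180\lambda nJ_n$. $\square$

## 4. Approximation in the norm of the body

### 4.1. The best Gaussian pair

We recall some facts from the local theory of normed spaces, all of which can be found in Pisier (1989, Chapters 1–3). The function $\ell_L$ is a norm on matrices. It depends on $A$ only through $AA^\top$ and is increasing in this covariance matrix. In particular $\ell_L(AU)\le\ell_L(A)$ when $\|U\|_{\rm op}\le1$.

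The one deep result that we use is Pisier's bound on the $K$-convexity constant, in the following form. There is a number $\kappa\le C\log(d+1)$ such that, for every symmetric convex body $Q\subset\mathbb R^d$ and every $d\times d$ matrix $S$,
$$
\ell_{Q^\circ}(S)\le\kappa\,\sup\{\operatorname{tr}(S^\top T):\ell_Q(T)\le1\}. \tag{11}
$$

The next lemma records the first order condition for $\gamma(K,L)$. It adapts the variational argument of Lewis (1979) to two bodies.

**Lemma 3.** *Let $K$ and $L$ be symmetric convex bodies. The infimum defining $\gamma(K,L)$ is attained, and after a common invertible linear map is applied to $K$ and $L$ it is attained at the identity. In this position put $a=\ell_L(I)$ and $b=\ell_{K^\circ}(I)$. There is a symmetric matrix $W$ with $\operatorname{tr}W=1$ such that for all $T$,*
$$
\operatorname{tr}(WT)\le\min\{\ell_L(T)/a,\ \ell_{K^\circ}(T)/b\}. \tag{12}
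$$

Applying (11) with $Q=L$ and with $Q=K^\circ$, we obtain
$$
\ell_{L^\circ}(W)\le\kappa/a,\qquad \ell_K(W)\le\kappa/b. \tag{13}
$$

### 4.2. Arbitrary convex bodies

**Proof of Theorem 1.** The inequality of Rogers and Shephard (1957) states that $\operatorname{vol}(K-K)\le\binom{2d}{d}\operatorname{vol}(K)$. It gives $v_d(K,D)\ge1/2$, and the lower bound follows from Theorem 4(i) with $k=d$.

For the upper bound apply Lemma 3 to the pair $(D,D)$. By (12) and (13),
$$
\frac1d\le\operatorname{tr}(W^2)\le\frac{\ell_D(W)}{a}\le\frac{\kappa}{ab}.
$$
Thus $\gamma(D,D)\le\kappa d$, which is the estimate of Figiel and Tomczak-Jaegermann (1979). Since $K$ lies in a translate of $2D$, Corollary 1 gives
$$
J_n(K,D)\le2J_n(D,D)\le C\kappa d/n.\qquad\square
$$

**Remark 1.** The lower bound in (2) uses only the dimension of $\mathcal P_n$. Hence no linear space of functions of that dimension improves on the polynomials by more than a factor $C\log(d+1)$, whatever the body.

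**Remark 2.** The upper bounds extend to continuous functions in the usual way. Let $f$ have modulus of continuity $\omega$ on $K$ with respect to $\|\cdot\|_L$. The function $\min_{y\in K}\{f(y)+\omega(t)\|x-y\|_L/t\}$ has Lipschitz constant at most $\omega(t)/t$ and is within $\omega(t)$ of $f$. Taking $t=J_n(K,L)$ shows that $f$ is within $2\omega(J_n(K,L))$ of $\mathcal P_n$.

### 4.3. Bodies for which no logarithm is needed

**Theorem 5.** *Let $1\le p\le\infty$. Let $K$ be the unit ball of $\ell_p^d$, or the unit ball of the Schatten $p$-norm on the Hermitian $r\times r$ matrices with $d=r^2$. Then*
$$
c\min(1,d/n)\le J_n(K,K)\le C\min(1,d/n).
$$

**Proof.** The lower bound is contained in Theorem 1, and $J_n(K,K)\le1$ is trivial. Let $p'$ be the conjugate exponent.

Let $\psi$ be the $d$-fold tensor power of a fixed smooth function on $\mathbb R$ that is supported in $[-1,1]$ and has $L_2$ norm 1. Then $\|X\|_\infty\le1$ and $\mathbb E|\Xi|^4\le Cd^2$. For $p\ge2$ we have $\|X\|_p\le d^{1/p}$ and $\|\Xi\|_{p'}\le d^{1/p'-1/2}|\Xi|$. So Theorem 3 applies with $ab\le Cd$. For $p<2$, take this tensor power as $\hat\psi$ instead, which exchanges the roles of $X$ and $\Xi$.

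A standard Gaussian Hermitian matrix $G$ satisfies $\mathbb E\|G\|_{\rm op}^2\le Cr$. For the Schatten ball this gives $\gamma(K,K)\le Cr^{1/2+1/p}\,r^{1/2+1/p'}=Cr^2$, and Corollary 1 applies. $\square$

Suppose that a probability vector on $m$ symbols is drawn from a mixing distribution, and that $n$ independent symbols are then drawn from it. The law of these symbols is equivalent to the moments of the mixing distribution up to degree $n$. How well this law identifies the mixing distribution is a basic question in Li et al. (2015) and in the theory of higher-order calibration of Ahdritz et al. (2025). There is a parallel question for ensembles of quantum states.

**Corollary 2.** *Let $m,r\ge2$.*

(i) *The largest $\ell_1$-Wasserstein distance between two mixing distributions on $m$ symbols that give the same law to $n$ draws is of order $\min(1,m/n)$.*

(ii) *The largest trace-norm Wasserstein distance between two distributions $\mu,\nu$ on the $r\times r$ density matrices with $\int\tau^{\otimes n}d\mu(\tau)=\int\tau^{\otimes n}d\nu(\tau)$ is of order $\min(1,r^2/n)$.*

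**Proof.** In each case the hypothesis says that the moments agree up to degree $n$, so Lemma 1 applies. The domain $K$ lies in the unit ball of the $\ell_1$ norm or the trace norm, and Theorem 5 gives the upper bound. The section of that ball by the hyperplane of sum zero, or trace zero, is $(K-K)/2$. Theorem 1 in dimension $m-1$ or $r^2-1$ gives the lower bound. $\square$

## 5. Approximation in an arbitrary norm

We now let the symmetric bodies $K$ and $L$ be unrelated. The obstruction to approximation may then lie in a subspace of any dimension, and the relevant quantity is
$$
V(K,L)=\max_{1\le k\le d}k\,v_k(K,L).
$$

**Theorem 6.** *For all symmetric convex bodies $K$ and $L$ in $\mathbb R^d$,*
$$
\gamma(K,L)\le\kappa^2\Big(\sum_{k=1}^d\sqrt{v_k(K,L)/k}\Big)^2\le C\log^4(d+1)\,V(K,L). \tag{14}
$$
*Consequently, for $n\ge d$,*
$$
\frac{V(K,L)}{4en}\le J_n(K,L)\le C\log^4(d+1)\,\frac{V(K,L)}{n}. \tag{15}
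$$
*The upper bound in (15) holds for every $n\ge1$.*

By (9), $V(K,L)\le4n\Lambda_n(K,L)$ when $n\ge d$. Thus Theorems 6 and 4(ii) prove Theorem 2 for $n\ge d$.

Two standard volume estimates are needed. Let $F$ be a $k$-dimensional subspace with orthogonal projection $\Pi$. For a compact set $S\subset F$ write $\operatorname{vr}(S)=(\operatorname{vol}_k S/\operatorname{vol}_k(B\cap F))^{1/k}$. Every symmetric convex body $Q$ satisfies
$$
\frac{\sqrt k}{\ell_Q(\Pi)}\le\operatorname{vr}(Q\cap F)\le\operatorname{vr}(\Pi Q)\le\frac{\ell_{Q^\circ}(\Pi)}{\sqrt k}. \tag{16}
$$
To see this, let $\theta$ be uniform on the unit sphere of $F$, so that $\ell_Q(\Pi)^2=k\,\mathbb E\|\theta\|_Q^2$. The first inequality follows from $\operatorname{vr}(Q\cap F)^k=\mathbb E\|\theta\|_Q^{-k}$ and Jensen's inequality. The last follows from Urysohn's inequality $\operatorname{vr}(\Pi Q)\le\mathbb E\|\theta\|_{Q^\circ}$.

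**Proof of Theorem 6.** The quantities involved are invariant under a common linear map, so we may use the position of Lemma 3. Let $w_1\ge\dots\ge w_d$ be the absolute values of the eigenvalues of $W$.

Fix $k$ with $w_k>0$, and let $F$ be spanned by the first $k$ eigenvectors. Then $w_k\Pi=WU$ for a matrix $U$ of operator norm at most 1. By (13),
$$
\ell_K(\Pi)\le\frac{\kappa}{bw_k},\qquad \ell_{L^\circ}(\Pi)\le\frac{\kappa}{aw_k}.
$$
It follows from (16) that
$$
v_k(K,L)\ge\frac{\operatorname{vr}(K\cap F)}{\operatorname{vr}(L\cap F)}\ge\frac{k}{\ell_K(\Pi)\,\ell_{L^\circ}(\Pi)}\ge\frac{k\,w_k^2\,ab}{\kappa^2}.
$$
Therefore
$$
1=\operatorname{tr}W\le\sum_{k=1}^dw_k\le\frac{\kappa}{\sqrt{ab}}\sum_{k=1}^d\sqrt{v_k(K,L)/k}.
$$
Since $ab=\gamma(K,L)$, this is the first inequality in (14). The second follows from $\sqrt{v_k/k}\le\sqrt V/k$. Corollary 1 and Theorem 4(i) then give (15). $\square$

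## 6. Approximation of low degree in the Euclidean norm

It remains to prove the upper bound of Theorem 2 when $n<d$ and $L$ is an ellipsoid. After a linear map we may assume that $L=B$.

Theorem 6 cannot be applied directly, because $V(K,B)$ may be dominated by sections of dimension far larger than $n$ and of radius below the target accuracy. We discard this fine structure twice. The body is replaced by the convex hull of a net, and the norm by a weaker one that still measures distances within the net correctly. The part of $K$ lost in passing to the net is handled by the set $K_2$ in Theorem 3.

### 6.1. The convex hull of a net

The following lemma shows that the convex hull of a net has little fine structure. It is a version, with a logarithmic loss, of the geometric lemma studied by Milman and Szarek (2000). The proof in Section 8 iterates Maurey's empirical method.

**Lemma 4.** *Let $K\subset RB$ be convex, where $R\ge1$. Let $N\subset K$ be a finite set such that $K\subset N+B$. There is a set $U\subset B$ with $|U|\le2|N|^4$ that contains $(y-y')/|y-y'|$ for all distinct $y,y'\in N$ and satisfies*
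$$
\operatorname{conv}N\subset N+(\log_2R+6)\operatorname{conv}U.
$$

### 6.2. Construction of the smoothing noise

**Proof of Theorem 2 for $L=B$ and $n<d$.** Rescale $K$ so that $\Lambda_n(K,B)=1/2$. Then
$$
e_k(K,B)\le\frac{n}{2k}\quad(1\le k\le n), \tag{17}
$$
and we must show that $J_n(K,B)\le C\log^5(d+1)$.

By (17), $K\subset nB$, and $K$ is covered by $2^{n-1}$ balls of radius $1/2$. Choose a point of $K$ in each ball that meets $K$, and add the negatives of these points. This gives a symmetric set $N\subset K$ with $|N|\le2^n$ and $K\subset N+B$. Take $U$ from Lemma 4 with $R=n$, and define the symmetric convex bodies
$$
Q=\operatorname{conv}\big(U\cup(-U)\cup d^{-1/2}B\big),\qquad K_1=\operatorname{conv}N+Q,\qquad L_1=Q^\circ.
$$
Then $Q\subset B\subset L_1$. With $\lambda=\log_2n+7$ we also have
$$
K\subset K_1+B,\qquad K_1\subset K+B,\qquad K_1\subset N+\lambda Q. \tag{18}
$$
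The norm of $L_1$ is the larger of $\max_{u\in U}|\langle u,\cdot\rangle|$ and $d^{-1/2}|\cdot|$. Since $\log|U|\le Cn$, the usual bound for a maximum of Gaussian variables gives
$$
\ell_{L_1}(I)\le C\sqrt n. \tag{19}
$$

We first replace $B$ by $L_1$. The set $U$ contains the normalized differences of points of $N$, so $\|y-y'\|_{L_1}=|y-y'|$ for $y,y'\in N$. If $f\in\operatorname{Lip}(B)$, its restriction to $N$ therefore extends to a function $\tilde f\in\operatorname{Lip}(L_1)\subset\operatorname{Lip}(B)$. The two functions agree on $N$, so they differ by at most 2 on $K$. Hence
$$
J_n(K,B)\le2+J_n(K,L_1). \tag{20}
$$

Next we bound $V(K_1,L_1)$. For $k\le n$, it follows from (9), (17), (18) and $B\subset L_1$ that
$$
v_k(K_1,L_1)\le4\big(e_k(K,B)+1\big)\le6n/k.
$$
For $k>n$, let $F$ be any $k$-dimensional subspace. By (16) and (18),
$$
\operatorname{vr}(K_1\cap F)\le|N|^{1/k}\lambda\operatorname{vr}(\Pi Q)\le\frac{2\lambda\,\ell_{L_1}(I)}{\sqrt k},
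\qquad
\operatorname{vr}(L_1\cap F)\ge\frac{\sqrt k}{\ell_{L_1}(I)}.
$$
With (19) this gives $v_k(K_1,L_1)\le C\lambda n/k$. Thus $V(K_1,L_1)\le Cn\log(d+1)$.

By (14) and Lemma 3 there is an invertible matrix $A$ which, after multiplication by a scalar, satisfies
$$
\ell_{L_1}(A)=1,\qquad \ell_{K_1^\circ}(A^{-\top})\le Cn\log^5(d+1). \tag{21}
$$
We now add a small isotropic component to this noise. Let $\Sigma=AA^\top+n^{-1}I$, and consider the conjugate pair $X=\Sigma^{1/2}g$ and $\Xi=\Sigma^{-1/2}g/2$. By (19) and (21),
$$
\mathbb E\|X\|_{L_1}\le\ell_{L_1}(A)+n^{-1/2}\ell_{L_1}(I)\le C.
$$
Since $\Sigma^{-1}\preceq(AA^\top)^{-1}$, (21) and the equivalence of Gaussian moments give
$$
\big(\mathbb E\|\Xi\|_{K_1^\circ}^4\big)^{1/4}\le Cn\log^5(d+1).
$$
Since $\Sigma^{-1}\preceq nI$, the Gaussian variable $\langle z,\Xi\rangle$ has variance at most $n/4$ for every $z\in B$. Therefore
$$
\big(\mathbb E|\langle z,\Xi\rangle|^{2n+2}\big)^{1/(2n+2)}\le\tfrac12\sqrt{(2n+2)n}\le n.
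$$
By the first inclusion in (18), Theorem 3 applies with $K_2=B$. It gives $J_n(K,L_1)\le C\log^5(d+1)$, and (20) completes the proof. $\square$

**Remark 3.** The upper bound of Theorem 2 does not require $K$ to be symmetric. Any convex body lies in a translate of $K-K$, and $e_{2k-1}(K-K,L)\le2e_k(K,L)$ implies $\Lambda_n(K-K,L)\le4\Lambda_n(K,L)$.

## 7. Discussions

Positive kernels of the form $|\psi|^2$ are classical in the proof of Jackson theorems. In Yudin (1976), $\hat\psi$ is a first Dirichlet eigenfunction and the spread of the kernel is measured by a second moment, which suits the Euclidean norm. Theorem 3 replaces compact support of $\hat\psi$ by a moment condition. This admits Gaussian kernels and kernels of compact support, with no loss depending on the dimension. Inequality (5) plays the part of the bounds on normal mixtures with matching moments in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

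The estimate $\gamma(D,D)\le\kappa d$ was used by Banaszczyk (1996) to localize a Gaussian and its Fourier transform simultaneously in transference theorems for lattices. Theorem 1 uses it in the same way. The passage from (11) to volume estimates in Section 5 follows an idea of Milman and Pisier (1987). Dadush et al. (2018) used a related argument to show that a volumetric lower bound for vector balancing is nearly tight.

Brudnyi and Kalton (2000) studied how the constants in Whitney's theorem depend on the dimension. In that problem the degree is fixed and the function has small differences of higher order. They found that the constants of different symmetric bodies can differ by a power of the dimension. Theorem 1 shows that this does not happen for Jackson's theorem.

Two questions are not resolved here. The first is whether the logarithm in Theorem 1 can be removed for every body. Theorem 5 removes it in the classical cases. By Theorem 3 it would suffice to find, for each norm, a conjugate pair with $ab\le Cd$. We have not tried to optimize the powers of the logarithm in Theorem 2.

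The second question is whether the upper bound of Theorem 2 holds for $n<d$ and a general norm $L$. In that range we have only the lower bound of Theorem 4(ii) and the upper bound in (15). Section 6 relies on the Euclidean structure in Lemma 4 and in the choice of the isotropic noise.

## 8. Proofs

**Proof of Lemma 1.** Let $\eta$ be the distance from $f$ to $\mathcal P_n$ in $C(K)$. If $\mu$ and $\nu$ have the same moments up to degree $n$, subtracting a best approximation from $f$ shows that $\int f\,d(\mu-\nu)\le2\eta$.

Conversely, suppose that $\eta>0$. The Hahn–Banach and Riesz theorems give a signed measure $\sigma$ on $K$ of total variation 1 that annihilates $\mathcal P_n$ and satisfies $\int f\,d\sigma=\eta$. Since $\sigma(K)=0$, the measures $\mu=2\sigma^+$ and $\nu=2\sigma^-$ are probability measures. They have the same moments up to degree $n$, and $\int f\,d(\mu-\nu)=2\eta$. Now take the supremum over $f\in\operatorname{Lip}(L)$. $\square$

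**Proof of Lemma 2.** We use two inequalities of Bernstein; see DeVore and Lorentz (1993, Chapter 4). If a polynomial $q$ of degree at most $n$ is bounded by $M$ on $[-1,1]$, then
$$
|q'(t)|\le\frac{nM}{\sqrt{1-t^2}}\quad(|t|<1),\qquad
|q(z)|\le M\big(|z|+\sqrt{1+|z|^2}\big)^n\le Me^{n|z|}\quad(z\in\mathbb C). \tag{22}
$$

Write $J=J_n(K,L)$. Let $f\in\operatorname{Lip}(L)$, and choose $P\in\mathcal P_n$ with $|f-P|\le J$ on $K$. Fix $x\in K$ and set
$$
q(t)=\frac{P(tx)-P(0)}{t}=\sum_{j=0}^{n-1}q_jt^j,\qquad M=\max_{|t|\le1}|q(t)|.
$$
Since $K$ is symmetric, $tx\in K$ for $|t|\le1$, and so $|q(t)|\le\|x\|_L+2J/|t|$. By (10), $|q(t)|\le19nJ$ for $1/(4n)\le|t|\le1$. On the remaining interval $|q'|\le2nM$ by (22). Hence $M\le19nJ+M/2$, that is, $M\le38nJ$.

Cauchy's estimate on the circle of radius $m/n$ and (22) give $|q_j|\le Me^m(n/m)^j$. Let $P_m$ be the sum of the terms of $P$ of degree at most $m$, and put $t=m/(6n)$. Then
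$$
|P(tx)-P_m(tx)|\le t\sum_{j\ge m}|q_j|t^j\le\frac{m}{6n}\cdot38nJ\cdot\frac65\Big(\frac e6\Big)^m\le4J.
$$
The polynomial $P_m$ does not depend on $x$, so $|f-P_m|\le5J$ on $tK$. It follows that $tJ_m(K,L)=J_m(tK,L)\le5J$. $\square$

**Proof of Lemma 3.** The product $\ell_L(A)\ell_{K^\circ}(A^{-\top})$ is unchanged when $A$ is multiplied by a nonzero scalar, so we may require $\|A\|_{\rm op}=1$. All norms on matrices are equivalent. The product is therefore at least a positive multiple of $\|A^{-1}\|_{\rm op}$, its sublevel sets are compact, and a minimizer $A$ exists. Replacing $K$ and $L$ by $A^{-1}K$ and $A^{-1}L$ makes $I$ a minimizer.

For invertible $T$, $\ell_L(T)^2$ is the integral of $\|y\|_L^2$ against the centered Gaussian density with covariance $TT^\top$. Hence $\ell_L$ is differentiable at $I$. It is constant on the orthogonal matrices, so its derivative vanishes in skew-symmetric directions. The derivative of $\log\ell_L$ at $I$ thus has the form $H\mapsto\operatorname{tr}(W_1H)$ with $W_1$ symmetric.

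Because $\ell_L$ is a norm, homogeneity gives $\operatorname{tr}W_1=1$, and the triangle inequality gives $\operatorname{tr}(W_1T)\le\ell_L(T)/a$ for all $T$. In the same way, $\log\ell_{K^\circ}$ yields a symmetric matrix $W_2$ with $\operatorname{tr}(W_2T)\le\ell_{K^\circ}(T)/b$.

Now $(I+tH)^{-\top}=I-tH^\top+O(t^2)$. Minimality at $I$ therefore gives $\operatorname{tr}(W_1H)=\operatorname{tr}(W_2H)$ for all $H$. So $W_1=W_2$, and this matrix satisfies (12). $\square$

**Proof of Lemma 4.** For $z\in K$ let $\pi(z)$ be a nearest point of $N$, so that $|z-\pi(z)|\le1$. Let $U$ consist of the normalized differences of distinct points of $N$, together with all vectors $z-\pi(z)$ for which $z$ is the average of four points of $N$, repetitions allowed. Such averages lie in $K$ by convexity. Thus $0\in U\subset B$ and $|U|\le2|N|^4$.

Let $x\in\operatorname{conv}N$, and let $Y_0$ be an $N$-valued random vector with mean $x$. Recursively, let $Z_j$ be the average of four independent copies of $Y_j$, and put $Y_{j+1}=\pi(Z_j)$. Then
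$$
\mathbb EY_j-\mathbb EY_{j+1}=\mathbb E\big(Z_j-\pi(Z_j)\big)\in\operatorname{conv}U. \tag{23}
$$
Set $s_j^2=\mathbb E|Y_j-\mathbb EY_j|^2$. We have $s_0\le R$ and
$$
s_{j+1}\le\big(\mathbb E|Y_{j+1}-\mathbb EZ_j|^2\big)^{1/2}\le1+s_j/2.
$$
With $T=\lceil\log_2R\rceil$, this gives $s_T\le2+2^{-T}R\le3$.

Two independent copies of $Y_T$ are at expected distance at most $3\sqrt2<5$. Hence some $y\in N$ satisfies $\mathbb E|Y_T-y|\le5$. The vector $Y_T-y$ is always $|Y_T-y|$ times an element of $U$, and $0\in U$. Therefore $\mathbb EY_T-y\in5\operatorname{conv}U$. Adding (23) for $0\le j<T$ gives
$$
x\in y+(T+5)\operatorname{conv}U\subset N+(\log_2R+6)\operatorname{conv}U.\qquad\square
$$
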